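\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Space-Optimal Distinct Sampling on Sliding Windows\\ with Near-Duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

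\begin{document}
\maketitle

\begin{abstract}
We study how to sample a uniformly random distinct element from a sliding window when near-duplicate points count as one element. For well-separated points of constant dimension, Chen and Zhang (PODS 2018) gave an algorithm using $O(\log w\log m)$ words, where $w$ is the window size and $m$ is the stream length. We show that $O(d\log m)$ words suffice in every dimension $d$, with no additional separation, and that $\Omega(d\log w)$ words are necessary. This settles the space complexity whenever $w=m^{\Omega(1)}$. In constant dimension we also reduce the update time to $O(\log m)$ in the worst case. For arbitrary metric spaces we give an algorithm with error $\delta$ that stores $O(\log w\log(1/\delta))$ points, which is optimal for constant $\delta$.
\end{abstract}

\section{Introduction}

A data stream often reports the same entity many times in slightly different forms: an image is re-encoded, or a message is forwarded with a word changed. A sampler that tests items for equality treats these copies as different elements, and so favors the entities that are copied most often. Chen and Zhang~\cite{CZ16,CZ18} proposed to handle such near-duplicates inside the streaming algorithm.

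The main theorem of~\cite{CZ18} is a distinct sampler for sliding windows. Compared with the noiseless case, it pays an extra logarithmic factor in space. It also needs either constant dimension or a separation between entities that grows with the dimension or the stream length. In this paper we show that both costs can be removed at once.

\paragraph{The Noisy Data Model and Problems}
The input is a stream $p_1,\dots,p_m$ of points of a metric space, together with a threshold $\alpha$. The following notions are from~\cite{CZ16,CZ18}.

\begin{definition}[well-separated dataset]
A stream is \emph{well-separated} if any two of its points are at distance at most $\alpha$ or more than $2\alpha$. Being within distance $\alpha$ is then an equivalence relation on the stream. Its classes are called \emph{groups}.
\end{definition}

\begin{definition}[robust $\ell_0$-sampling]
A \emph{robust $\ell_0$-sampler with error $\delta$} answers a query with a point of the current window, or fails. For every fixed stream and query time, the group of its answer must be within total variation distance $\delta$ of the uniform distribution on the groups that meet the window. Failure counts as a separate outcome.
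\end{definition}

If $\delta=m^{-2}$, then with probability $1-1/m$ the answers at all $m$ steps coincide, under a suitable coupling, with exactly uniform samples. We use this value of $\delta$ when comparing with~\cite{CZ18}.

\paragraph{Computational Models}
After $t$ arrivals the window is a suffix $W$ of $[t]=\{1,\dots,t\}$ with $|W|\le w$. In a \emph{sequence-based} window it consists of the last $w$ points. In a \emph{time-based} window it is determined by time stamps, and $w$ bounds the number of its points. Our algorithms work in both models. A word has $\Omega(\log(dm/\delta))$ bits and holds one integer coordinate or time stamp. Our space bounds hold in the worst case and include all random seeds.

\paragraph{Our Contributions}
We prove the following for well-separated streams.
\begin{enumerate}
\item In constant dimension, $O(\log(w/\delta))$ words and the same worst-case time per point suffice. For $\delta=m^{-2}$ this is $O(\log m)$, improving the $O(\log w\log m)$ space and amortized time of~\cite{CZ18}. See Section~\ref{sec:const}.

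\item Our main result is that $O(d\log(w/\delta))$ words suffice in $\mathbb{R}^d$ for every $d$. The bound in~\cite{CZ18} is $O(d\log w\log m)$, and it requires different groups to be $d^{1.5}\alpha$ apart, or $\Omega(\log^{1.5}m)\,\alpha$ apart after dimension reduction. Our algorithm optimizes space only: its update time is exponential in $\min\{d,\log(w/\delta)\}$. See Section~\ref{sec:high}.

\item In any metric space it suffices to store $O(\log w\log(1/\delta))$ points and to compute as many distances per arrival. In particular, both the space and the time bound of~\cite{CZ18} for $\mathbb{R}^d$ hold without the extra separation. The same structure estimates the number of groups. See Sections~\ref{sec:metric} and~\ref{sec:F0}.

\item Every sampler with error $1/4$ needs $\Omega(d\log w)$ words in $\mathbb{R}^d$. Thus the space in items 1 and 2 is optimal for $w^{-O(1)}\le\delta\le1/4$, and that in item 3 is optimal for constant $\delta\le 1/4$. See Section~\ref{sec:lb}.
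\end{enumerate}

\paragraph{Related Work}
On noiseless data, the priority sampling of Babcock, Datar and Motwani~\cite{BDM02} with hashed priorities gives a distinct sample from $O(\log w)$ stored items in expectation. Gemulla and Lehner~\cite{GL08} proved a logarithmic lower bound for ordinary sampling from time-based windows. Braverman et al.~\cite{BGLWZ18} gave nearly tight bounds for counting distinct elements in a window.

For noisy data, Zhang~\cite{Zhang25} gave sublinear-space algorithms for counting and sampling groups in general metric spaces. His counting algorithm stores $\tilde O(\sqrt m/\eps)$ points, and his $\Omega(\sqrt m)$ lower bound uses data that are not well-separated. Tsikouras, Caramanis and Tzamos~\cite{TCT26} count groups in much less space when they are tight clusters around nearly orthogonal centers. Liu and Zhang~\cite{LZ26} study similarity relations that need not be transitive, where one-pass sampling requires linear space.

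The closest work in technique is the hash-free estimator of Meel, Vinodchandran and Chakraborty~\cite{MVC21,CVM22}. It samples every occurrence afresh and discards the previous one, so an element is represented by its \emph{last} occurrence. We take this idea from them. Their distinct elements algorithm uses only equality tests, so it already counts the groups of a well-separated stream, without a window, with $O(\eps^{-2}\log(m/\delta))$ points. Bhore, Bringmann, Chan and Wang~\cite{BBCW26} extended the method to sliding windows, for estimating the volume of a union, by keeping logarithmically many samples at each sampling rate. Carried over to our problem, this stores on the order of $\log^2w$ points even for constant error. Our task is to remove the second logarithm.

\paragraph{Techniques Overview}
Call a point \emph{live} if it is the latest point of its group. Suppose we give each point a random priority and return the live point of least priority. Without noise, a point can be dropped once a later point has a smaller priority. With noise this is unsafe, because the later point may be replaced by a near-duplicate with a large priority. Waiting for logarithmically many such later points is safe, but costs the second logarithm. We avoid this cost in three ways.

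In constant dimension we attach priorities to grid cells. If a point lies deep inside a cell, its group can never leave that cell, so one such point is enough evidence to drop an earlier one.

In high dimensions we run reservoir sampling~\cite{Vitter85} backwards: the $D$-th most recent live point is marked with probability $1/D$, and the oldest marked point is returned. Each stored point decides its mark with a private counter that is, on average, no larger than the point itself. A counter this small suffers collisions, which bias it. We cancel the bias exactly using a Bernoulli factory.

In a general metric space there are no cells to hash. We let all sampling rates share one buffer of $O(\log w)$ points, which is drained according to a binary clock. The risks of wrongly dropping a given point then form a convergent series, with no loss from a union bound over time.

\smallskip
\emph{Comparison with~\cite{CZ18}.} We keep their model and their idea of sampling grid cells and inspecting nearby cells. Their algorithm represents a group by its first point, remembers rejected groups, and splits and merges subwindows. We need none of these three steps.

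\paragraph{Preliminaries}
Logarithms are binary. We assume $w\ge2$ and $\delta\le1/2$, and put $\lambda=\lceil\log(w/\delta)\rceil$. We identify a point with its index. Index $i\le t$ is \emph{live at time $t$} if no index in $(i,t]$ belongs to its group. Let $D(i,t)$ be the number of groups that meet $[i,t]$, and let $n$ be the number that meet the window.

\begin{fact}\label{fact:live}
Each group that meets $[i,t]$ has exactly one live index there. If $i$ is live, it is the $D(i,t)$-th most recent live index. Also $D(i,t+1)-D(i,t)\in\{0,1\}$.
\end{fact}

Besides the usual Chernoff bounds and Hoeffding's bound for sampling without replacement~\cite{Hoeffding63}, we use the following.

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of indicator variables, with mean $\mu$.
\begin{enumerate}
\item[(a)] If they are independent, then $\Pr[X\ge a]\le(e\mu/a)^a$ for $a>\mu$.
\item[(b)] If they are $\kappa$-wise independent, with $\kappa\ge4$ even, then $\Pr[|X-\mu|\ge a]\le8((\kappa\mu+\kappa^2)/a^2)^{\kappa/2}$ for $a>0$~\cite{BR94}. This is at most $8\cdot2^{-\kappa}$ when $a\ge\max\{\mu,8\kappa\}$.
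\end{enumerate}
\end{lemma}

\begin{lemma}[Indyk~\cite{Indyk01}]\label{lem:minwise}
There is a constant $c$ with the following property. Let $h:[P]\to[P]$ be $c\log(1/\eps)$-wise independent, and let $X\subseteq[P]$ have size at most $\eps P/c$. Then each $x\in X$ is the unique minimizer of $h$ on $X$ with probability at least $(1-\eps)/|X|$.
\end{lemma}

\begin{lemma}[Clarkson and Woodruff~\cite{CW09}]\label{lem:JL}
A suitably scaled random sign matrix with $O(\log(1/\eta))$ rows and $O(\log(1/\eta))$-wise independent entries preserves the Euclidean norm of a fixed vector within a factor $1\pm0.1$ with probability $1-\eta$.
\end{lemma}

\begin{lemma}[Nisan~\cite{Nisan92}]\label{lem:nisan}
A seed of $O(s^2)$ random bits can be stretched to $2^s$ bits so that the acceptance probability of every read-once branching program of width $2^s$ changes by at most $2^{-s}$. Each output bit is computable in $\mathrm{poly}(s)$ time and $O(s^2)$ bits of space.
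\end{lemma}

\section{Well-Separated Datasets in Constant Dimensions}\label{sec:const}

In this section $d$ is a constant. We use shifted grids as in~\cite{Chan98}. For $g=0,\dots,d$, take the grid of side $3(d+1)\alpha$ translated by $3g\alpha(1,\dots,1)$. Every point lies in $d+1$ cells, one from each grid.

In each coordinate, the walls of these grids are at distinct multiples of $3\alpha$. So each coordinate of $p$ is within $\alpha$ of a wall of at most one grid, and some grid has a cell containing the whole ball of radius $\alpha$ around $p$. Let $\home(p)$ be the first such cell. Live points are more than $\alpha$ apart, so a cell contains at most $K=O(1)$ of them.

\paragraph{The Algorithm}
A \emph{key} is a pair $(C,j)$, where $C$ is a cell and $j\in[K]$. The $j$-th most recent live point of the window in $C$, if there is one, \emph{owns} the key $(C,j)$. Each live point of the window owns exactly $d+1$ keys. Ownership changes over time, but it depends only on the stream.

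Let $\kappa=c_0\lambda$ for a large even constant $c_0$. Let $h$ be a $\kappa$-wise independent hash function from keys to $\{0,1/P,\dots,(P-1)/P\}$, given by a random polynomial modulo a prime $P$. We choose $P$ to fit in $O(1)$ words and to exceed both the number of possible keys and a large multiple of $w/\delta$. Define
\[
\lo(p)=\min\{h(C,j): p\in C,\ j\in[K]\},\qquad \hi(p)=h(\home(p),1).
\]
Algorithm~\ref{alg:const} maintains a list of points, with a cap of $O(\kappa)$ given by Lemma~\ref{lem:size}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{each arriving point $p$}{
 delete each stored $q$ that has expired, has $\dist(p,q)\le\alpha$, or has $\lo(q)>\hi(p)$\;
 store $p$\;
 \lIf{the list exceeds its cap}{delete its oldest point}
}
\tcp{query}
delete the expired points\;
in each cell $C$, hand the key $(C,j)$ to the $j$-th most recent stored point\;
\Return the point holding the key of least hash value\;
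\caption{Sampling in constant dimension}\label{alg:const}
\end{algorithm}

\paragraph{Correctness and Complexity}

\begin{theorem}\label{thm:const}
For well-separated streams in constant dimension, Algorithm~\ref{alg:const} is a robust $\ell_0$-sampler with error $\delta$. It uses $O(\log(w/\delta))$ words and $O(\log(w/\delta))$ worst-case time per point.
\end{theorem}

The next two lemmas concern the algorithm without its cap, at a fixed time.

\begin{lemma}\label{lem:owner}
If a unique owned key has the least hash value among owned keys, then its owner is returned.
\end{lemma}

\begin{proof}
Let this key be $(C^*,j^*)$, with hash value $h^*$. For any point $p$ of the window, the live point of its group lies in the window and in $\home(p)$. So $(\home(p),1)$ is owned, and $\hi(p)\ge h^*$. Every live point $q$ of the window in $C^*$ has $\lo(q)\le h^*$, and so has never been deleted. Hence the query hands $(C^*,j^*)$ to its true owner. Stored points are live, so every key handed out is an owned key, and $(C^*,j^*)$ wins.
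\end{proof}

\begin{lemma}\label{lem:size}
With probability at least $1-16\cdot2^{-\kappa/2}$, the list has $O(\kappa)$ points.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_n$ be the live points of the window, newest first. Let $y_1,y_2,\dots$ be the distinct keys among $(\home(q_1),1),(\home(q_2),1),\dots$, in order of first occurrence. Each occurs at most $K$ times. Put
\[
B_j=\{q_a:K2^{j+1}<a\le K2^{j+2}\},\qquad Y_j=\{y_{2^j},\dots,y_{2^{j+1}-1}\},
\]
for the at most $\lambda$ values $j\ge0$ with $B_j\ne\emptyset$. The sets $Y_j$ are disjoint, and the keys of $Y_j$ come from points newer than all of $B_j$. Let $X_j$ consist of all keys of all cells that meet $B_j$. Then $|X_j|\le c2^j$ with $c=2(d+1)K^2$.

Put $a_j=\lfloor2^j\min h(Y_j)\rfloor$. A stored point of $B_j$ lies in the cell of some key $x\in X_j$ with $h(x)<(a_j+1)2^{-j}$. For large $c_0$, the number of nonnegative integer vectors $(b_j)$ with $\sum_jb_j\le8\kappa$ is at most $\binom{8\kappa+\lambda}{\lambda}\le2^{\kappa/2}$. For each such vector consider two events.
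\begin{enumerate}
\item We have $\sum_jb_j=8\kappa$, and for no $j$ does a key $y\in Y_j$ have $h(y)<b_j2^{-j}$. The expected number of such keys is at least $8\kappa$.
\item More than $20c\kappa$ keys $x$ satisfy $x\in X_j$ and $h(x)<(b_j+1)2^{-j}$ for some $j$. The expected number of such keys is at most $\sum_jc(b_j+2)\le10c\kappa$.
\end{enumerate}
Both counts are sums of $\kappa$-wise independent indicators, one per key. By Lemma~\ref{lem:tail}(b), each event has probability at most $8\cdot2^{-\kappa}$.

Suppose none of these events occurs. Then $\sum_ja_j<8\kappa$, since otherwise the first event would hold for some $(b_j)\le(a_j)$. The failure of the second event for $(a_j)$ now bounds the list size by $2K+20cK\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Apply Lemma~\ref{lem:minwise} to the $(d+1)n$ owned keys. By Lemma~\ref{lem:owner}, the uncapped algorithm returns each live point of the window with probability at least $(1-\delta/2)/n$.

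The capped list is always contained in the uncapped one. They agree unless the uncapped list exceeded the cap in one of the last $w$ steps. By Lemma~\ref{lem:size} this has probability at most $16w2^{-\kappa/2}\le\delta/2$. If we store $\lo(q)$ with $q$, an update takes $O(1)$ evaluations of $h$ and one scan of the list.
\end{proof}

\begin{remark}
With a fully random real-valued $h$ and no cap, the sample is exactly uniform and the algorithm never fails. The point $q_a$ with $a\ge2$ is stored with probability at most $(d+1)K^2/(a-1)$, so the expected list size is $O(1+\log n)$.
\end{remark}

\section{High Dimensions}\label{sec:high}

The constant $K$ above grows at least exponentially with $d$. We now obtain a linear dependence on $d$.

\begin{theorem}\label{thm:main}
For every $d$, well-separated streams in $\mathbb{R}^d$ admit a robust $\ell_0$-sampler with error $\delta$ that uses $O(d\log(w/\delta))$ words. The hidden constant is absolute.
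\end{theorem}

\subsection{Removing a Bias with Few Coins}

Our counters will lose each sample with an unknown probability $q$, and we want to compensate by the factor $1/(1-q)$. We can observe coins of bias $q$, but their number must be fixed before we see any of them. Such non-adaptive Bernoulli factories were constructed by Koskela, Karvonen, {\L}atuszy\'nski and Span\`o~\cite{KKLS25}. We need a strong tail bound on the number of coins, so we give a direct construction. It uses the randomized telescoping of Rhee and Glynn~\cite{RG15}.

\begin{lemma}\label{lem:factory}
There are a random positive integer $N$ with $\bE[Ne^{\sqrt N}]<\infty$ and a function $f$ from bit strings to $[0,1]$ with the following property. Let $0\le q\le1/8$, and, given $N$, let $\sigma$ consist of $N$ independent bits, each equal to $0$ with probability $q$. Then
\[
\bE[f(\sigma)]=\frac1{3(1-q)}.
\]
If $N\le r^2$, then $f(\sigma)$ can be computed to $O(r)$ bits of precision in $O(r^2)$ bits of space.
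\end{lemma}

\begin{proof}
Take an infinite sequence of such bits, and let $T_j$ count the zeros among the first $2^j$. For a function $G$ of $T_{j-1}$, write $\overline G=\bE[G\mid T_j]$. This is a hypergeometric average and does not depend on $q$. Put
\[
U_j=\sum_{a=0}^{2^j}\binom{T_j}{a}\Big/\binom{2^j}{a}.
\]
The $a$-th term is the probability that a random $a$-subset of the first $2^j$ bits contains only zeros. It has mean $q^a$ and is at most $(T_j/2^j)^a$. Hence $1\le U_j\le2^j+1$ and $\bE U_j\to1/(1-q)$. Moreover, $U_j-\overline{U_{j-1}}$ is the sum of the terms with $a>2^{j-1}$.

Let $\theta_j=\frac14+\frac1{4j}$, and call $T_j$ \emph{typical} if $T_j\le\theta_j2^j$. Fix a large constant $j_0$. For $j\ge j_0$, put $V_j=U_j$ if $T_j$ is typical. Otherwise put $V_j=1$ when $j=j_0$, and $V_j=\overline{V_{j-1}}$ when $j>j_0$. Then $V_j$ is a function of $T_j$ with values in $[1,2]$. Since $q\le1/8$, the count $T_j$ is atypical with probability at most $\exp(-2^j/32)$. Thus $\bE V_j\to1/(1-q)$ as well.

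For $j>j_0$ let $\Delta_j=V_j-\overline{V_{j-1}}$. It vanishes when $T_j$ is atypical. When $T_j$ is typical, Hoeffding's bound gives
\begin{align*}
|\Delta_j|&\le\bigl(U_j-\overline{U_{j-1}}\bigr)+2^j\,\Pr[T_{j-1}\text{ is atypical}\mid T_j]\\
&\le2^{-2^{j-1}}+2^j\exp\bigl(-2^j(\theta_{j-1}-\theta_j)^2\bigr).
\end{align*}
Let $\omega_j=\exp(-2\sqrt{2^j})$. Since $\theta_{j-1}-\theta_j\ge1/(4j^2)$, for large $j_0$ we have $|\Delta_j|\le\omega_j$ for all $j>j_0$, and $\sum_{j>j_0}\omega_j\le1$.

For each $j>j_0$, take $N=2^j$ with probability $\omega_j$, and then let $f=(V_{j_0}+\Delta_j/\omega_j)/3$. With the remaining probability take $N=2^{j_0}$ and $f=V_{j_0}/3$. Then $0\le f\le1$, $\bE[Ne^{\sqrt N}]<\infty$, and
\[
3\,\bE f=\bE V_{j_0}+\sum_{j>j_0}\bE\Delta_j=\lim_j\bE V_j=\frac1{1-q}.
\]

If $N\le r^2$, the recursion defining $V_j$ has depth $O(\log r)$ and needs one $O(r)$-bit accumulator at each depth. The binomial coefficients have $O(r^2)$ bits and are recomputed when needed. Division by $\omega_j\ge e^{-2r}$ loses $O(r)$ bits of precision.
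\end{proof}

\subsection{The Sampler}

\paragraph{Setting Up the Grid}
We start a new instance of the algorithm every $w$ arrivals and run it for $2w$ arrivals. At most two instances run at once, and one of them has seen the whole window. So we may assume $m\le2w$.

If $d$ exceeds a large multiple of $\lambda$, we map the points by Lemma~\ref{lem:JL}, and otherwise by the identity. The images lie in dimension $d'=O(\min\{d,\lambda\})$. With probability $1-\delta/4$, images from the same group are within $1.1\alpha$ of each other, and images from different groups are more than $1.8\alpha$ apart.

Take a grid of side $\Theta(\alpha/\sqrt{d'})$ whose cells have diameter at most $\alpha/2$. Let $\cell(p)$ be the cell containing the image of $p$, and let $\adj(p)$ be the set of cells within distance $1.1\alpha$ of that image. Then
\begin{equation}\label{eq:adj}
\cell(p_i)\in\adj(p_j)\iff p_i\text{ and }p_j\text{ are in the same group}.
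\end{equation}
For a group $G$, the cells of $\bigcup_{p\in G}\adj(p)$ lie in a ball of radius $3\alpha$. This ball has volume $(O(\alpha/\sqrt{d'}))^{d'}$, so there are at most $A=2^{O(d')}$ such cells.

Finally, we rename cells by a pairwise independent hash function with a range of size $2^{O(\lambda)}$. With probability $1-\delta/4$ it is injective on the at most $2wA$ cells involved. The two maps take $O(\lambda)$ words. We fix them from now on and assume that both succeed.

\paragraph{The Algorithm}
Let $r=c_1\lambda$ for a large integer constant $c_1$, and let $M=216rA$. For now we assume free access to the following independent random choices. Each index $i$ has a uniform $u_i\in[0,1]$, which determines the rate
\[
\rho_i=\frac{3ru_i}{M+1}.
\]
Each index also has $M$ \emph{slots}. Every slot has its own integer $N$ as in Lemma~\ref{lem:factory}, its own uniform $\xi\in[0,1]$, and its own sets of cells $H_0,H_1,\dots,H_N$. Each of these sets contains each cell independently with probability $\rho_i$.

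A slot is either inactive or active, and an active slot holds a string $\sigma$ of $N$ bits. Only active slots are stored. An active slot is \emph{accepted} if $\xi\le f(\sigma)$. Algorithm~\ref{alg:high} gives the update and query rules.

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{each arriving point $p_t$}{
 delete any stored point within distance $\alpha$ of $p_t$\;
 store $p_t$, with all its slots inactive\;
 \For{each stored point $p_i$, including $p_t$}{
  \For{each slot of $i$}{
   \lIf{$\cell(p_t)\in H_0$}{make the slot active and set $\sigma\gets1^N$}
   \lElseIf{$\adj(p_t)\cap H_0\ne\emptyset$}{make the slot inactive}
   \lElseIf{the slot is active}{set $\sigma_a\gets0$ for all $a\in[N]$ with $\adj(p_t)\cap H_a\ne\emptyset$}
  }
  \lIf{$i$ has more than $12r$ active slots}{delete $p_i$}
 }
}
\tcp{query after $t$ arrivals}
\Return the oldest stored $p_i$ in the window such that $i=t$ or $i$ has fewer than $r$ accepted slots\;
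\caption{Sampling in any dimension}\label{alg:high}
\end{algorithm}

\paragraph{Correctness and Complexity}
For the analysis, let the slots of an index keep running after its point is deleted. Let $Y_i(t)$ and $X_i(t)$ be the numbers of its active and accepted slots at time $t$, and put $z_i(t)=u_iD(i,t)$. The next lemma shows that the law of $X_i(t)$ depends on the stream only through $D(i,t)$, as long as $z_i(t)\le 9$.

\begin{lemma}\label{lem:slot}
Condition on $u_i$, and suppose $z=z_i(t)\le9$. Then $Y_i(t)$ is binomial with mean in $[2.5rz,3rz]$, and $X_i(t)\sim\Bin(M,rz/(M+1))$.
\end{lemma}

\begin{proof}
The slots are independent and identically distributed, so consider one. For $j\in[i,t]$ let $F_j=\bigcup_{j<j'\le t}\adj(p_{j'})$. The slot is active at time $t$, with its last activation at time $j$, exactly when $\cell(p_j)\in H_0$ and $H_0\cap F_j=\emptyset$. These events are disjoint for different $j$.

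By~\eqref{eq:adj}, we have $\cell(p_j)\notin F_j$ exactly when $j$ is live. So the event is impossible when $j$ is not live. When $j$ is live it has probability $\rho_ix_j$, where
\[
x_j=(1-\rho_i)^{|F_j|}\ge1-\rho_iA\,D(i,t)\ge1-\frac{27rA}{M+1}\ge\frac78.
\]
Summing over the $D(i,t)$ live indices gives the claim about $Y_i(t)$.

Given this event, the bits of $\sigma$ are independent, and each equals $1$ with probability $x_j$. By Lemma~\ref{lem:factory} the slot is then accepted with probability $1/(3x_j)$. Its total acceptance probability is therefore $\rho_iD(i,t)/3=rz/(M+1)$.
\end{proof}

Let $c_2=54\,\bE[Ne^{\sqrt N}]+1$. We call the following events \emph{bad}, where $i\le t\le m$.
\begin{enumerate}
\item[(B1)] $z_i(t)\le2$ and $Y_i(t)>12r$.
\item[(B2)] $8\le z_i(t)\le9$ and $Y_i(t)\le12r$.
\item[(B3)] $2<z_i(t)\le9$ and $X_i(t)<r$.
\item[(B4)] Some slot has $N>r^2$.
\item[(B5)] At time $t$, more than $r$ live indices $j$ have $z_j(t)\le9$, or the strings in their active slots have total length more than $c_2r^2$.
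\end{enumerate}

\begin{lemma}\label{lem:bad}
The probabilities of all bad events sum to at most $O(w^2M)e^{-\Omega(r)}$.
\end{lemma}

\begin{proof}
In (B1), (B2) and (B3), Lemma~\ref{lem:slot} gives means at most $6r$, at least $20r$ and at least $1.9r$, respectively. By Chernoff bounds each of these events has probability $e^{-\Omega(r)}$. For (B4), each slot has $\Pr[N>r^2]=O(e^{-r})$.

For (B5), Fact~\ref{fact:live} shows that the number of live $j$ with $z_j(t)\le9$ is a sum of independent indicators with mean at most $9(1+\ln2w)\le r/2$. So, except with probability $O(w)e^{-\Omega(r)}$, there are at most $r$ such indices, and each has at most $54r$ active slots. The lengths $N$ are independent of the $u_j$ and of which slots are active. Put $N'=N\cdot\mathbf 1[N\le r^2]$. Since $N'/r\le\sqrt N$ and $e^x\le1+xe^x$,
\[
\bE[e^{N'/r}]\le1+\bE[Ne^{\sqrt N}]/r.
\]
By Markov's inequality, a sum of at most $54r^2$ independent copies of $N'$ exceeds $c_2r^2$ with probability at most $e^{-r}$. Outside (B4), every slot has $N'=N$.
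\end{proof}

Fix a query time $t$. Call a live index $i$ of the window \emph{marked} if $i=t$, or if $z_i(t)\le2$ and $X_i(t)<r$.

\begin{lemma}\label{lem:mark}
The oldest marked index is within total variation distance $O(wM)e^{-\Omega(r)}$ of a uniform live index of the window. If no bad event occurs, Algorithm~\ref{alg:high} returns it.
\end{lemma}

\begin{proof}
Let $i<t$ be live, so that $D=D(i,t)\ge2$. By Lemma~\ref{lem:slot},
\[
\Pr[i\text{ is marked}]=\frac{M+1}{rD}\int_0^{2r/(M+1)}\Pr[\Bin(M,y)<r]\,dy.
\]
Over $[0,1]$ the integral equals $r/(M+1)$, because each value of the binomial contributes $1/(M+1)$. On the omitted range the integrand is $e^{-\Omega(r)}$. So the probability is within $O(M)e^{-\Omega(r)}$ of $1/D$.

Marks of different indices are independent. If their probabilities were exactly $1/D$, the $D$-th most recent live index would be the oldest marked one with probability
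\[
\frac1D\prod_{j=D+1}^n\Bigl(1-\frac1j\Bigr)=\frac1n.
\]
This proves the first claim.

Now suppose no bad event occurs. As a function of time, $z_i$ starts at a value at most $1$, never decreases, and grows by at most $1$ per step. By (B1), every live $i$ with $z_i(t)\le2$ is still stored. By (B2), every stored $i$ has $z_i(t)<8$. By (B3), a stored $i$ with $z_i(t)>2$ has at least $r$ accepted slots. So the query chooses among exactly the marked indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $A=2^{O(\lambda)}$ with a constant independent of $c_1$. For large $c_1$, the errors in Lemmas~\ref{lem:bad} and~\ref{lem:mark} therefore sum to at most $\delta/8$.

\emph{Space.} Suppose no bad event occurs. Stored points are live and have $z_i(t)<8$, so by (B5) there are at most $r$ of them. They take $O(dr)$ words. For each one, we list its $y\le12r$ active slots in increasing order and encode the gaps by a self-delimiting code. This takes $O(y\log(2M/y))=O(rd')$ bits per point. All the strings $\sigma$, with their lengths, take $O(r^2)$ bits by (B5). So the slots take $O(d'r^2)$ bits, which is $O(d\lambda)$ words.

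An update rewrites each list slot by slot, and abandons the new list once it has more than $12r$ entries. The points concerned are live and have $z_i(t)\le9$, so (B5) covers the new lists too. Enumerating $\adj(p_t)$ takes $O(d')$ words, and evaluating $f$ takes $O(r^2)$ bits. An instance that would exceed these bounds stops and reports failure, so the space bound holds in the worst case.

\emph{Randomness.} We use Nisan's generator in the manner of Indyk~\cite{Indyk06}. Write the random choices index by index: first $u_i$, and then, slot by slot, $N$, $\xi$ and the sets $H_0,\dots,H_{r^2}$, each set listed cell by cell. All values $N>r^2$ are treated as one outcome. The algorithm and the events above depend on $2^{O(\lambda)}$ comparisons of uniform variables with thresholds. So rounding everything to $O(\lambda)$ bits changes an outcome with probability at most $\delta/(100w^2)$. The resulting random string has $2^{O(\lambda)}$ bits.

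Fix the stream. Each bad event, and each event ``$i$ is the oldest marked index at time $t$'', can be decided in one pass over this string with $O(\lambda)$ bits of memory. Indeed, while reading $H_0$ it suffices to track two numbers: the last $j\in[i,t]$ with $\adj(p_j)\cap H_0\ne\emptyset$, and the last with $\cell(p_j)\in H_0$. The slot is active exactly when both exist and are equal. Given $j$, each later set determines one bit of $\sigma$, and $f(\sigma)$ depends only on $N$ and two counts of zeros. Everything else is counting.

There are $O(w^2)$ such events. Lemma~\ref{lem:nisan} with $s=O(\lambda)$ thus replaces the string by a seed of $O(\lambda^2)$ bits, or $O(\lambda)$ words. Rounding and the generator together add at most $\delta/4$ to the error. Including the two maps fixed earlier, the total error is less than $\delta$.
\end{proof}

\section{General Metric Spaces}\label{sec:metric}

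In this section the only operation on points is to test whether two of them are in the same group.

\paragraph{High Level Ideas}
We keep one queue for each sampling rate. Each queue has an allowance of $2k$ points, where $k=O(\log(1/\delta))$, and all queues share a buffer of $O(\log w)$ further points. The buffer shrinks by $v$ at times divisible by $2^v$. A queue that then overflows is cut \emph{below} what is required. The room gained protects the queues of larger sampling rates, so each further threat to a point needs a larger random fluctuation than the previous one.

\paragraph{The Algorithm}
Let $L=\lceil\log w\rceil$ and let $k\ge400$ be an integer. Each index $i$ draws an independent uniform priority $\pi_i\in[0,1]$. Its \emph{level} is the least $\ell\in\{0,\dots,L\}$ with $\pi_i\le2^{\ell-L}$. The stored points of level $\ell$ form a queue $Q_\ell$, in order of arrival. Define
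\[
S_{-1}=0,\qquad S_g=\sum_{h=0}^g\bigl(|Q_h|-2k\bigr),\qquad B(t)=\max\{0,L-v(t)\},
\]
where $2^{v(t)}$ is the largest power of two dividing $t$. Call $g$ a \emph{record} of $S$ if $S_g>S_h$ for all $-1\le h<g$. In particular, $-1$ is a record. For a record $g\ge0$, let $g^-$ be the preceding record.

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{each arriving point $p_t$}{
 delete any stored point within distance $\alpha$ of $p_t$\;
 append $p_t$ to the queue of its level\;
 compute $S_0,\dots,S_L$ and their records\;
 \For{each record $g$ with $S_g>B(t)$, using the values just computed}{
  \emph{trim} level $g$: delete the $S_g-S_{g^-}+k$ oldest points of $Q_g$\;
 }
}
\tcp{query}
\Return the stored point of least priority among those in the window\;
\caption{Sampling in any metric space}\label{alg:metric}
\end{algorithm}

Algorithm~\ref{alg:metric} does not delete a point when it expires. The query simply ignores it.

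\paragraph{Correctness and Complexity}

\begin{theorem}\label{thm:metric}
For well-separated streams in any metric space, Algorithm~\ref{alg:metric} with a suitable $k=O(\log(1/\delta))$ is a robust $\ell_0$-sampler with error $\delta$. It always stores $O(\log w\log(1/\delta))$ points, with $O(1)$ extra words each. An update takes that many distance computations and word operations.
\end{theorem}

\begin{lemma}\label{lem:trim}
Let $S$ and $S'$ be the sums before and after the trimming in step $t$.
\begin{enumerate}
\item[(a)] A trimmed queue keeps at least its $k$ newest points.
\item[(b)] If $g$ is trimmed, then $S'_h\le S'_{g^-}-k$ for all $h\ge g$.
\item[(c)] $S'_h\le B(t)$ for all $h$. In particular, at most $2k(L+1)+L$ points remain.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $|Q_g|=2k+S_g-S_{g-1}$, the number of points left is $k+S_{g^-}-S_{g-1}\ge k$.

(b) Let $a$ be the last record with $a\le h$. All records in $[g,a]$ are trimmed. By telescoping, the levels in $(g^-,h]$ lose at least $S_a-S_{g^-}+k\ge S_h-S_{g^-}+k$ points.

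(c) Before the first trimmed level, every record has value at most $B(t)$, and hence so does every sum. From that level on, apply (b).
\end{proof}

The next lemma is the core of the analysis. Its bound does not depend on $w$.

\begin{lemma}\label{lem:keep}
Let $i$ be live at time $T$, where $T-i<w$. Condition on $\pi_i$, and let $\ell$ be the level of $i$. If $D(i,T)2^{\ell-L}\le k/400$, then $p_i$ is stored at time $T$ with probability at least $1-5\cdot2^{-k}$.
\end{lemma}

\begin{proof}
Call an index \emph{stable} if it is at most $i$ and is live at time $T$. For $t\in[i,T]$, consider the indices that are live at time $t$ but not stable. They form a set that is fixed by the stream and does not contain $i$. They belong to different groups, each of which meets $(i,T]$, so there are at most $D(i,T)$ of them. Let $Z_t$ count those of level at most $\ell$. Then $Z_t$ is binomial with mean at most $k/400$.

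Define $O_g$ like $S_g$, but counting only stored stable points. After step $i$ no stable point is added, and up to time $T$ stable points are removed only by trimming. So each difference $O_h-O_g$ with $g\le h$ never increases. In step $t$, once $p_t$ has been appended,
\begin{equation}\label{eq:OS}
O_h-O_g\le S_h-S_g\le O_h-O_g+Z_t\qquad(-1\le g\le h\le\ell).
\end{equation}

Let $-1=g_0<\dots<g_q\le\ell$ be the records of $O$ up to level $\ell$ at the end of step $i$. Let $0=R_0<\dots<R_q$ be their values. By Lemma~\ref{lem:trim}(c), $R_q\le L$. For $t\in(i,T]$ define
\begin{align*}
J(t)&=\max\{j:R_j\le B(u)\text{ for all }i<u<t\},\\
\phi(t)&=\max\{k,\ q-J(t),\ B(t)-R_{J(t)}\}.
\end{align*}
Both functions are determined by the stream and $\pi_1,\dots,\pi_i$. By Lemma~\ref{lem:trim}(a), $p_i$ survives step $i$.

\medskip
\emph{Claim 1. If $p_i$ is deleted in step $t\in(i,T]$, then $Z_t\ge\phi(t)$.}

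Call $j$ \emph{intact} at step $u$ if no level up to $g_j$ was trimmed in steps $i+1,\dots,u-1$. In that case $O$ is unchanged up to level $g_j$. By~\eqref{eq:OS}, just before the trimming in step $u$, the levels $g_0,\dots,g_j$ are records of $S$ and $S_{g_j}\ge R_j$. This has two consequences.
\begin{enumerate}
\item[(i)] If $R_j>B(u)$, then $g_j$ is trimmed in step $u$.
\item[(ii)] If any level up to $g_j$ is trimmed in step $u$, then so is $g_j$. Its preceding record $e_j=g_j^-$ satisfies $g_{j-1}\le e_j<g_j$. By Lemma~\ref{lem:trim}(b) and~\eqref{eq:OS}, from then on $O_h\le O_{e_j}-k$ for all $g_j\le h\le\ell$.
\end{enumerate}

Consider step $t$ just before trimming, and let $j$ be the largest intact index. It exists because $0$ is always intact. By (i), $j\le J(t)$. We show that some $e\le\ell$ satisfies
\begin{equation}\label{eq:chain}
O_e\le R_j\qquad\text{and}\qquad O_\ell\le O_e-k(q-j).
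\end{equation}
If $j=q$, take $e=\ell$. Otherwise (ii) has applied to each of $j+1,\dots,q$. It gives $O_\ell\le O_{e_q}-k$, and $O_{e_{a+1}}\le O_{e_a}-k$ for $j<a<q$. Take $e=e_{j+1}$. Since $e<g_{j+1}$, the value $O_e$ was at most $R_j$ at the end of step $i$, and it has not increased. This proves~\eqref{eq:chain}.

As $p_i$ is deleted, level $\ell$ is trimmed. So $\ell$ is a record of $S$ and $S_\ell>B(t)$. By~\eqref{eq:OS} and~\eqref{eq:chain},
\[
0\le S_\ell-S_e\le Z_t-k(q-j),\qquad B(t)<S_\ell\le R_j+Z_t.
\]
Also $k$ points newer than $p_i$ remain in $Q_\ell$, so $Z_t\ge k$. Since $j\le J(t)$, these three inequalities prove the claim.

\medskip
\emph{Claim 2. For each integer $y\ge0$, at most $(y+1)2^{y+1}$ times $t\in(i,T]$ have $\phi(t)\le y$.}

Such a time has $J(t)\ge q-y$, which leaves at most $y+1$ values $j$ of $J(t)$. Since $J$ never increases, the times with $J(t)=j$ form an interval $I$. We have $|I|\le2^{L-R_j+1}$. For $R_j=0$ this follows from $T-i<w$. For $R_j\ge1$, every $t\in I$ except possibly the last has $B(t)\ge R_j$, and so is not a multiple of $2^{L-R_j+1}$.

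Finally, $\phi(t)\le y$ implies $v(t)\ge L-R_j-y$. At most $2^{y+1}$ times in $I$ satisfy this, which proves the claim.

\medskip
To finish, note that $Z_t\le Z_i+Z'_t$, where $Z'_t$ counts only indices greater than $i$. The variable $Z'_t$ is independent of $\phi$. By Lemma~\ref{lem:tail}(a), a binomial variable with mean at most $k/400$ reaches $y/2$ with probability at most $8^{-y}$, for every $y\ge k$. By Claim~1, deletion requires $Z_i\ge k/2$ or $Z'_t\ge\phi(t)/2$ for some $t$. By Claim~2 its probability is at most
\[
8^{-k}+\sum_{y\ge k}(y+1)2^{y+1}8^{-y}\le5\cdot2^{-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:all}
At a fixed time, with probability at least $1-k2^{-k}$, every live point of the window with priority at most $k/(800n)$ is stored.
\end{lemma}

\begin{proof}
Such a point has $n2^{\ell-L}\le\max\{2n\pi_i,1\}\le k/400$, so Lemma~\ref{lem:keep} applies to it. The expected number of missing points is at most $n\cdot\frac{k}{800n}\cdot5\cdot2^{-k}$.
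\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
The live point of least priority in the window is uniformly distributed. Its priority exceeds $k/(800n)$ with probability at most $e^{-k/800}$. Stored points are live, so by Lemma~\ref{lem:all} this point is returned except with probability $e^{-k/800}+k2^{-k}\le\delta/2$. Keeping $O(\lambda)$ bits of each priority preserves the levels and creates a tie in the window with probability at most $\delta/2$. The space and time bounds follow from Lemma~\ref{lem:trim}(c).
\end{proof}

\section{Distinct Elements}\label{sec:F0}

Lemma~\ref{lem:all} lets us apply the order-statistic estimator of Bar-Yossef et al.~\cite{BJKST02}.

\begin{corollary}
Let $0<\eps\le1$. For well-separated streams in any metric space, one can store $O(\eps^{-2}\log(1/\delta)\log w)$ points and estimate, at any fixed time, the number of groups in the window within a factor $1\pm\eps$ with probability $1-\delta$.
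\end{corollary}

\begin{proof}
Let $a=\lceil c\,\eps^{-2}\log(1/\delta)\rceil$ for a large constant $c$, and run Algorithm~\ref{alg:metric} with $k=1600a$. If fewer than $a$ points of the window are stored, return their number. Otherwise return $a/\pi$, where $\pi$ is the $a$-th smallest of their priorities.

With probability $1-\delta/2$, all live points of the window with priority at most $2a/n$ are stored. If $n<a$, the answer is then exact. If $n\ge a$, a Chernoff bound places the $a$-th smallest live priority in $(1\pm\eps/2)a/n$ with probability $1-\delta/2$. When both events hold, this priority equals $\pi$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lb}

We use blocks of geometrically decreasing size, as is usual for sliding windows~\cite{GL08,BGLWZ18}.

\begin{theorem}\label{thm:lb}
Suppose the metric space contains $U\ge w$ points at pairwise distances greater than $2\alpha$. Then a robust $\ell_0$-sampler with error $1/4$ for sequence-based windows needs $\Omega(\log w\log U)$ bits. This holds for streams of length at most $2w$, even if random bits are stored for free.
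\end{theorem}

\begin{proof}
Assume $w$ is large, and let $J=\lfloor(\log w)/8\rfloor$. Set aside one point $p^*$, and form $J$ disjoint sets of $U'=\lfloor(U-1)/J\rfloor$ other points each. Independently for each $j\in[J]$, let $E_j$ be a random subset of size $4^j$ of the $j$-th set. Feed the sampler $E_J,\dots,E_1$ in this order. Let $\Sigma$ be its memory state afterwards, and let $R$ be all of its random bits.

For each $j$, we can continue from $\Sigma$ with copies of $p^*$ until the window consists of $E_j,\dots,E_1$ and these copies. The window then has $(4^{j+1}-1)/3$ groups, and more than $3/4$ of them belong to $E_j$. So the answer $y_j$, which is a function of $(\Sigma,R)$, lies in $E_j$ with probability at least $1/2$.

If $y_j$ were independent of $E_j$, this probability would be at most $4^j/U'\le U^{-1/2}$. The data processing inequality for relative entropy gives $I(E_j;y_j)\ge\frac14\log U-1$. Since $E_1,\dots,E_J$ and $R$ are independent,
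\[
H(\Sigma)\ge I(E_1,\dots,E_J;\Sigma,R)\ge\sum_{j=1}^JI(E_j;y_j)=\Omega(\log w\log U).\qedhere
\]
\end{proof}

In $\mathbb{R}^d$ with $b$-bit words, where $b\ge\log w+2$, take $\alpha=1$ and the points whose coordinates are multiples of $4$. Then $\log U=d(b-2)$, so $\Omega(d\log w)$ words are needed. Together with Theorem~\ref{thm:main} this gives the following.

\begin{corollary}
For every $d$ and $w^{-O(1)}\le\delta\le1/4$, the space complexity of robust $\ell_0$-sampling on sliding windows of well-separated streams in $\mathbb{R}^d$ is $\Theta(d\log w)$ words.
\end{corollary}

\section{Concluding Remarks}

The lower bound uses no near-duplicates other than exact copies. So, on well-separated Euclidean data and for $\delta\ge w^{-O(1)}$, near-duplicates increase the space needed for distinct sampling by at most a constant factor, in every dimension.

Two questions remain open. First, can the space of Theorem~\ref{thm:main} be achieved with update time polynomial in $d$ and $\log(w/\delta)$? Second, do $O(\log(w/\delta))$ points suffice in every metric space? Theorem~\ref{thm:metric} shows this only for constant $\delta$.

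\end{document}
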